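\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\st}{st}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\title{The Obstacle Number of Graphs Is Superlinear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The obstacle number of a graph is the least number of connected obstacles needed to realize it as a visibility graph of points in the plane. Alpert, Koch and Laison asked whether $O(n)$ obstacles suffice for every $n$-vertex graph. The best bounds so far were $\Omega(n/\log\log n)$ and $O(n\log n)$.

We answer the question in the negative: the largest obstacle number of an $n$-vertex graph is $\omega(n)$. This follows from a geometric theorem, which says that linearly many convex faces cannot touch all edges of a nearly complete straight-line drawing. The proof is by compactness and gives no explicit rate.
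\end{abstract}

\section{Introduction}
An \emph{obstacle representation} of a graph $G$ places the vertices at distinct points of the plane and specifies connected sets, the \emph{obstacles}, so that two vertices are adjacent exactly when the segment between them misses every obstacle. The least number of obstacles is $\obs(G)$, and $\obs(n)$ is its maximum over $n$-vertex graphs. When they introduced this parameter, Alpert, Koch and Laison~\cite{AKL} asked whether $\obs(n)=O(n)$. The model has since been generalized, notably to the geodesic obstacle representations of Bose et al.~\cite{Bose}, of which it is the limiting case. The original question has remained open.

\subparagraph{Related work.} Mukkamala, Pach and P\'alv\"olgyi~\cite{MPP} proved that $\obs(n)=\Omega(n/\log n)$. Dujmovi\'c and Morin~\cite{DM} improved this to $\Omega(n/(\log\log n)^2)$. Balko et al.~\cite{B7} reached $\Omega(n/\log\log n)$, and $\Omega(n)$ for convex obstacles. All these proofs count the graphs that can be represented with few obstacles.

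In the other direction, Balko, Cibulka and Valtr~\cite{BCV} proved that $\obs(n)=O(n\log n)$, and that $O(n)$ obstacles suffice when the chromatic number is bounded. They perturb a drawing so that many concurrent edges become the sides of one convex face. They also showed that $2^{\Omega(n^2)}$ graphs have obstacle number below $n$, which limits what counting can prove.

Covering edges by faces is a relative of Matou\v{s}ek's problem of blocking edges by points~\cite{Mat}. Two recent preprints on exact collinearities~\cite{BLBC,Cubic} pass to local limits. The second adjoins coordinates that preserve collinearity until the configuration becomes projectively rigid, and Section~\ref{sec:rigid} has a similar step. We use no results from either.

\subparagraph{Our results.} We prove the following two theorems.

\begin{theorem}\label{thm:main}
Let $G_n$ be the random graph on $n$ vertices in which each pair is a non-edge independently with probability $1/\log n$. For every $C$, the probability that $\obs(G_n)\le Cn$ tends to zero. In particular, $\obs(n)/n\to\infty$.
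\end{theorem}

\begin{theorem}\label{thm:faces}
For every $C$ there is $\delta>0$ such that the following holds for large $n$. Let $H$ be a straight-line graph on $n$ points in general position in which every set $S$ of at least $(\log n)^5$ points spans at least $(1-\delta)\binom{|S|}2$ edges. Then there is no family of $Cn$ convex polygons, with interiors avoiding the edges of $H$, such that every edge of $H$ contains a side of one of them.
\end{theorem}

For example, $\omega(n)$ faces are needed to touch all edges of any straight-line drawing of $K_n$.

The proof of Theorem~\ref{thm:faces} runs as follows. A counterexample with the fewest polygons per point must be spread out in two dimensions. Its thin strips are close to exact configurations, in which each polygon shrinks to a point lying on all of its edges. Convexity forces the difference between the drawing and the exact configuration to be a trivial deformation. Removing this deformation gives a closer exact configuration, and so a contradiction.

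\subparagraph{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:reduce} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:faces}. Section~\ref{sec:balanced} shows that an extremal counterexample is spread out, and Section~\ref{sec:strips} studies its thin strips. Section~\ref{sec:rigid} completes the proof, and Section~\ref{sec:end} lists open problems.

\section{Notation and Preliminaries}\label{sec:prelim}
We work in a countably saturated nonstandard extension of $\R$; see~\cite{AFHL} for overspill, Loeb measure and its Fubini theorem. We write $\st$ for the standard part and $a\approx b$ when $a-b$ is infinitesimal. A number is \emph{appreciable} if it is finite and not infinitesimal. Constants hidden by $O$, $\lesssim$ and $\asymp$ are standard. On a hyperfinite set, ``a.e.'' and ``null'' refer to Loeb measure. The \emph{law} of an internal function is the distribution of its standard part.

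A \emph{cap} is a convex polygon labelled \emph{upper} or \emph{lower}. A segment \emph{supports} a cap if it contains a side of its upper or lower boundary, according to the label. The lines of two such segments cross \emph{over} the cap, that is, at one of its abscissae.

\begin{definition}
A \emph{system} consists of an internal set $P$ of $n$ points in general position, with $n$ infinite, an internal set $\B$ of $O(n)$ caps, and an internal partial map $b$. The map \emph{assigns} to a.e.\ pair $pq$ a cap that the segment $pq$ supports. No assigned segment meets the interior of any cap. The \emph{ratio} of the system is $\st(|\B|/n)$.
\end{definition}

Let $\mu$ and $\nu$ be the Loeb measures on $P$ and $\B$ in which every element has weight $1/n$. We call $(p,q,b(p,q))$ a \emph{triple}, and define $t=t(p,q)$ so that $(1-t)p+tq$ is the midpoint of the supported side. A point and a cap lie in at most two triples. So for measurable $E\subset P\times\B$,
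\begin{equation}\label{eq:marg}
(\mu\times\mu)\{(p,q):(p,b(p,q))\in E\}\le 2(\mu\times\nu)(E).
\end{equation}

\begin{lemma}\label{lem:hull}
If a.e.\ pair of an infinite internal set $S\subset P$ is assigned, then a.e.\ pair of $S$ has its cap inside the convex hull of $S$.
\end{lemma}
\begin{proof}
Suppose that the cap of $pq$ leaves the hull, and let $r\in S$ be on the same side of $pq$ as the cap. The cap leaves the triangle $pqr$, so $pr$ or $qr$ is unassigned. Hence, for any standard $\theta>0$, either $p$ or $q$ is in $\theta|S|$ unassigned pairs, or one side of $pq$ has at most $2\theta|S|$ points. The first case is null. The second holds for $O(\theta|S|^2)$ pairs~\cite{AG}.
\end{proof}

Let $K$ be an intersection of finitely many internal half-planes, and write $\nu(K)$ for the measure of the caps contained in $K$. A system of ratio $C$ is \emph{balanced} if $\nu(K)\ge C\mu(K)$ for all such $K$. Cutting the complement of $K$ into convex pieces shows that equality then holds, and that a.e.\ cap lies on one side of any given line. The restriction to any $K$ of positive measure is again a balanced system of ratio $C$.

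\subparagraph{Tools.} Besides the triangle removal lemma~\cite{RS}, we use three results.

\begin{theorem}[Orponen, Shmerkin and Wang~{\cite[Section 2]{OSW}}]\label{thm:osw}
Let $0<\sigma<s\le1$ and $\eps>0$. Let $\mu_1,\mu_2$ be probability measures on $\R^2$ with disjoint compact supports that give mass zero to lines and mass $O(r^s)$ to disks of radius $r$. There are a constant $K$ and a Borel set $E$ with $(\mu_1\times\mu_2)(E)\ge1-\eps$ such that $\mu_2\{q\in T:(p,q)\in E\}\le Kr^\sigma$ for every $p$ and every strip $T\ni p$ of width $r$.
\end{theorem}

\begin{theorem}[Elekes~\cite{El}]\label{thm:elekes}
For every $a>0$ there is $a'>0$ such that, if $A,B\subset\R$ have at most $N$ elements and $aN$ lines each contain at least $aN$ points of $A\times B$, then $a'N$ of these lines are parallel or concurrent.
\end{theorem}

\begin{theorem}[Solern\'o~\cite{So}]\label{thm:loj}
For every $v$ there is $A\le2^{(v+1)^{O(1)}}$ with the following property. Let $f_i$ be integer polynomials of degree at most two in $v$ variables, with coefficients bounded by $H\ge2$. If $|z|\le H$ and all $|f_i(z)|\le\eps\le H^{-A}$, then the $f_i$ have a common real zero within distance $\eps^{1/A}$ of $z$.
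\end{theorem}

The last statement is the effective \L{}ojasiewicz inequality for the sum of squares of a basis among the $f_i$ and the truncated distance to its zero set. Quantifier elimination~\cite{BPR} bounds the complexity of that distance.

\section{From Obstacles to Caps}\label{sec:reduce}
\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:faces}]
Consider a representation with at most $Cn$ obstacles. Each obstacle lies in a face of the drawing. Replace it by a compact connected subset of that face whose interior meets all non-edges that the obstacle met. We may then perturb the vertices into general position with distinct abscissae.

Enclose everything in a box. From each vertex draw vertical segments up and down to the first edge or to the box. These cut the faces containing obstacles into at most $(C+2)n$ convex regions. Mark a generic point in each region.

Consider the arrangement of the box, the vertical segments, the marked points and all $\binom n2$ segments between vertices. Its combinatorial type is determined by the signs of $n^{O(1)}$ polynomials of bounded degree in $O(n)$ variables. So there are $2^{O(n\log n)}$ types~\cite{BPR}, as in the counting arguments of~\cite{MPP,B7}.

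Fix a type and explore $G_n$. Initially the cells of the arrangement containing marked points are reached. Whenever a pair bounds a reached cell, reveal whether it is an edge. If it is not, the cell across it is reached as well. If this type comes from a representation of $G_n$, then every non-edge is revealed, and every revealed edge contains a side of a marked region.

The unrevealed pairs are independent of the exploration. So the probability that there are more than $n\log^3n$ of them and all are edges is at most $\exp(-n\log^2n)$. By the union bound, with high probability every representation leaves at most $n\log^3n$ pairs unrevealed. By Chernoff's bound, with high probability every set $S$ also spans at most $|S|^2/\log n+|S|\log^2n$ non-edges.

Delete the $o(n)$ vertices that lie in more than $\log^4n$ unrevealed pairs. The revealed edges among the remaining vertices contradict Theorem~\ref{thm:faces}.
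\end{proof}

From now on we assume that Theorem~\ref{thm:faces} is false.

\begin{lemma}\label{lem:start}
There are a system of some ratio $C_0$ and an infinite $k_0$ with these properties. First, $\log n\ge(\log k_0)^A$ for an infinite $A$. Second, in every internal set $S$ of at least $k_0$ points, a.e.\ pair is assigned and the hull contains at least $(C_0-o(1))|S|$ caps.
\end{lemma}
\begin{proof}
Take a counterexample with an infinite number $N$ of points and infinitesimal $\delta$, and use each polygon with both labels. Let $g(k)$ be the minimum, over sets $S$ of at least $k$ points, of the number of caps in the hull of $S$ divided by $|S|$. This function is nondecreasing and at most $2C$.

Put $A=\log\log\log\log N$, $k_1=(\log N)^5$ and $k_{i+1}=\exp((\log k_i)^A)$. Infinitely many $k_i$ are below $N$, so $g(k_i)\approx g(k_{i+1})$ for some $i$. Take $k_0=k_i$ and a set attaining $g(k_{i+1})$. It forms a system by Lemma~\ref{lem:hull}.
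\end{proof}

\section{Balanced Systems}\label{sec:balanced}
\subsection{A Zero--One Law}
\begin{lemma}\label{lem:01}
In a balanced system, the set on which an internal affine function $f$ is finite has measure $0$ or $1$.
\end{lemma}
\begin{proof}
Suppose not. We may assume that $f$ is positive and infinite with positive probability. By overspill there is an infinite $Q$ such that $f$ is finite at a.e.\ point with $|f|\le Q^3$. Restrict to $f\ge-Q$ and apply a projective map with first coordinate $x=f/(f+Q^2)$. For an infinitesimal $\eps$, a.e.\ point and cap now lies in $X_0=\{|x|\le\eps\}$ or $X_1=\{|x-1|\le\eps\}$, and both have positive measure.

We ignore the labels in this proof, and speak of upper and lower sides in the new coordinates. Describe a line by its heights $h_0,h_1$ at $x=0,1$. If $\ell'$ is weakly above $\ell$ somewhere in $X_i$, then
\begin{equation}\label{eq:flat}
h_i(\ell')-h_i(\ell)\ge-2\eps\,|h_{1-i}(\ell')-h_{1-i}(\ell)|.
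\end{equation}

\step{Step 1: locations.} Cut each $X_i$ into many vertical slabs of equal measure. By~\eqref{eq:marg}, few pairs have their cap in the slab of an endpoint. So by Lemma~\ref{lem:hull} there are slabs $A\subset X_0$ and $B\subset X_1$, and a set $E\subset A\times B$ of positive measure, whose caps lie in the slab $M$ between $A$ and $B$. By symmetry, assume that these caps lie in $X_1$.

The \emph{location} $(\alpha,\beta)$ of a line consists of the measures of the parts of $A$ and $B$ below it. Since $A$ and $B$ are separated, every point of $[0,\mu(A)]\times[0,\mu(B)]$ occurs. Two lines cannot cross over both $A$ and $B$. So a pair in $A\times B$ is determined by the numbers of points of $A$ and $B$ below its line. In particular, the locations of $E$ have a distribution dominated by Lebesgue measure.

As a line turns about a point $o\in M$, its location traces a monotone curve $\Gamma_o$. This curve is determined by the degree sequence of the graph of segments in $A\times B$ that pass above $o$. For points inside a cap $F\subset M$, these graphs differ only in unassigned pairs. So all lines meeting $F$ have their locations on one curve $\Gamma_F$.

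Upper sides of $F$ do not cross over $A$. So those with an endpoint in $A$ have different numbers of points of $A$ below them, and likewise for lower sides. Hence the pairs assigned to $F$ with an endpoint in $A$ have $\alpha$-distribution at most $2\,d\alpha$. The same holds for $B$ and $\beta$.

\step{Step 2: oblique points.} Call a point of $\Gamma_F$ \emph{$\eta$-oblique} if $\eta\le|\Delta\alpha/\Delta\beta|\le1/\eta$ for all other points of $\Gamma_F$ within distance $\eta$. Monotone curves have tangents almost everywhere. So, by the bounds just proved, a.e.\ pair in $E$ is located at an $\eta$-oblique point for some $\eta>0$.

Let $Z_\eta$ be the closure of the set of $\eta$-oblique points over all caps in $M\cap X_1$. By Egorov's theorem there are $\eta$ and a compact set $Z\subset Z_\eta$ of positive area, interior to the rectangle, with two properties. The locations of $E$ have positive density a.e.\ on $Z$, and the Lebesgue density of $Z_\eta$ tends to $1$ uniformly on $Z$.

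\step{Step 3.} We claim that for each $\lambda\in(0,1)$ there is $\delta_0>0$ such that, if $\ell$ is located in $Z$ and $\ell'$ crosses it in $X_0$, then
\begin{equation}\label{eq:horiz}
|\Delta\beta|\le\delta_0\quad\Longrightarrow\quad|\Delta\alpha|\le\lambda|\Delta\beta|.
\end{equation}
Suppose that $\delta=|\Delta\alpha|>\lambda|\Delta\beta|$. Turning $\ell'$ towards $\ell$, we may assume that $\delta\le\delta_0$. Shear so that $h_0(\ell)=h_1(\ell)=0$, and put $r=|h_1(\ell')|$.

Let $\mathcal L$ consist of $\ell$, $\ell'$ and all lines whose $\alpha$ is strictly between theirs. By~\eqref{eq:flat}, $|h_0|\le2\eps|h_1|+4\eps r$ on $\mathcal L$. Put $\omega=\st(h_1/r)\in[-\infty,\infty]$. By~\eqref{eq:flat} again, a line of $\mathcal L$ that is weakly above another somewhere in $X_1$ has at least as large an $\omega$. Thus a larger $\beta$ gives at least as large an $\omega$, and lines crossing in $X_1$ have equal $\omega$.

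Let $\beta^*$ lie weakly between $\beta(\ell)$ and $\beta(\ell')$, and let $\alpha^*$ be the midpoint of $\alpha(\ell)$ and $\alpha(\ell')$. If $\delta_0$ is small, there is an $\eta$-oblique point within $\eta\delta/10$ of $(\alpha^*,\beta^*)$. Moving by $\pm\delta/4$ in $\alpha$ along its curve gives two lines of $\mathcal L$ that cross in $X_1$ and have $\beta$ strictly on opposite sides of $\beta^*$. So $\omega$ is constant on the lines of $\mathcal L$ with $\beta$ near $\beta^*$. By compactness $\omega(\ell)=\omega(\ell')$. But these values are $0$ and $\pm1$.

\step{Step 4.} The pairs $aq$ with $a\in A$, location in $Z$ and cap in $X_0$ form a null set. To see this, fix a cap $F\subset X_0$ and an interval $I$ of length $\delta_0$. Consider such pairs that are upper sides of $F$ and have $\beta\in I$. By~\eqref{eq:horiz}, their values of $\alpha$ differ by at most $\lambda\delta_0$.

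Turn each about $a$ until it passes through a point of $B$ and has exactly $j$ points of $B$ below it, where $j/n\in I$ is fixed. This moves $\alpha$ by at most $\lambda\delta_0$. The resulting pair is determined by the number of points of $A$ below it, so $O(\lambda\delta_0n)$ points $a$ occur. Treating lower sides alike and summing over $I$, the cap $F$ has $O(\lambda n)$ such pairs. As $\lambda$ is arbitrary, the claim follows.

\step{Step 5.} Parametrize $M$ by quantiles. For a subslab $T$ with dyadic endpoints, let $T^-$ be the part of $M$ to its left. Let $\varphi_T$ and $\psi_T$ be the measures $|d\alpha|$ and $|d\beta|$ on $\Gamma_q$, integrated over $q\in T$. Then $\varphi_T$ is the distribution of the locations of $A\times T$.

These two measures are the partial derivatives of the function that sends a location to the measure of the part of $T$ below a line with that location. So, by balance, integrating over the caps in $T$ instead gives $C\varphi_T$ and $C\psi_T$.

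Let $\tau_T$ be the distribution of the locations of the pairs in $A\times T$ whose cap lies in $T$. Its total mass is at most $2C\mu(T)^2$. By Steps 1 and 4,
\[
\varphi_T\le2C\varphi_{T^-}+\tau_T\qquad\text{on }Z.
\]
A curve meeting a rectangle $R$ with sides $\Delta\alpha,\Delta\beta$ travels $\Delta\alpha$ in $\alpha$ or $\Delta\beta$ in $\beta$ inside $3R$. So~\eqref{eq:marg} gives
\[
\tau_T(R)\le2C\bigl(\varphi_T(3R)/\Delta\alpha+\psi_T(3R)/\Delta\beta\bigr)^2.
\]
Pass to Lebesgue densities at a typical point of $Z$, keeping the same letters. Optimizing the shape of $R$ gives $\tau_T\le C'\varphi_T\psi_T$ for a constant $C'$. Also $\varphi_M>0$, because of $E$. The largest $\tau_T$ over dyadic intervals of level $j$ tends to zero, because the total masses are summable over all levels.

Let $T_j$ be the leftmost dyadic interval of level $j$ with $\varphi_{T_j}>0$. These intervals are nested, and $\varphi_{T_j}\le\tau_{T_j}\to0$. Choose $i$ such that $\psi_{T_i}-\psi_{T_j}\le1/(2C')$ for all $j>i$. Let $T$ be the part of $T_i$ to the right of $T_j$. Then $\varphi_T\le2C\varphi_{T_j}+\varphi_T/2$. Hence $\varphi_{T_i}\le(4C+1)\varphi_{T_j}\to0$, a contradiction.
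\end{proof}

\subsection{Dimension Greater Than One}
By saturation, Lemma~\ref{lem:01} has a uniform version. For each $\theta>0$ there is $\Lambda=\Lambda(\theta,C)$ such that every strip $S$ with $\mu(S)\ge\theta$ has $\mu(\Lambda S)\ge1-\theta$, where $\Lambda S$ is the concentric dilate. Apply this inside the concentric strip of measure $2\mu(S)$ and iterate. We obtain $c>0$, depending only on $C$, such that concentric strips $S\subset S'$ with $\mu(S')\le1/2$ satisfy
\begin{equation}\label{eq:decay}
\mu(S)\le2\,(\operatorname{width}S/\operatorname{width}S')^{c}\,\mu(S').
\end{equation}
We decrease $c$ below when convenient.

Call a system \emph{normalized} if a.e.\ point is finite and the law of the points, also written $\mu$, gives no mass to lines. Let $X$ be the length of a shortest interval containing half of the abscissae. Let $v$ be the least vertical width of a strip containing half of the points, and let $s$ be its slope. By Lemma~\ref{lem:01}, a balanced system is normalized in the coordinates
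\begin{equation}\label{eq:norm}
x'=x/X,\qquad y'=(y-sx)/v,
\end{equation}
after a translation.

\begin{lemma}\label{lem:dim}
In a normalized balanced system, a.e.\ $q$ has a constant $K$ such that, for small $\delta$ and every strip $S$ of width $a\le\delta$,
\[
\mu(B(q,\delta))\le K\delta^{1+c},\qquad\mu(S\cap B(q,\delta))\le K(a/\delta)^c\mu(B(q,K\delta)).
\]
\end{lemma}
\begin{proof}
By balance, a.e.\ cap has infinitesimal diameter, and the caps have law $C\mu$. By~\eqref{eq:marg}, the cap of a.e.\ pair $pq$ is a point $b\ne q$ of the segment, and the law of $(p,b)$ is absolutely continuous with respect to $\mu\times\mu$. Therefore the conditional law of $\mu$ on the ray from $p$ through $q$ is almost never a point mass. Otherwise both $b$ and $q$ would be that point.

Let $K_\delta$ be the cone with apex $p$, axis $pq$ and opening $\delta$. For a.e.\ pair, the normalized restriction of $\mu$ to $K_\delta$ converges to that conditional law. The uniform version of Lemma~\ref{lem:01}, applied in $K_\delta$, shows that the limit has no atom. So~\eqref{eq:decay} applies in $K_\delta$ to all sufficiently narrow strips near $q$ that make a fixed angle with $pq$. Two choices of $p$ give the second inequality. We also get
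\[
\mu(B(q,\delta))\lesssim\delta^c\mu(K_{O(\delta)}).
\]

Suppose that $\mu(B(q,\delta))=O(\delta^s)$ for a.e.\ $q$, where $0<s\le1$. Apply Theorem~\ref{thm:osw} to restrictions of $\mu$ to disjoint compact sets, and then the differentiation theorem on the circle of directions at $p$. This gives $\mu(K_\delta)=O(\delta^\sigma)$ for a.e.\ pair and every $\sigma<s$. So the exponent $s$ improves to $\sigma+c$. Starting from $s=c$, finitely many steps reach $1+c/2$.
\end{proof}

For a point set $S$, let $\rho(S)$ be the least width of a strip containing half of it. Rectangles below are axis-parallel and may be unbounded.

\begin{lemma}\label{lem:part}
A balanced system can be partitioned into finitely many rectangles of measures $\mu_i>0$ so that the ratios $\rho_i/\rho$ are appreciable and $\sum_i\mu_i\log(\mu_i\rho/\rho_i)<-1$. Here $\rho_i$ and $\rho$ are the widths of the pieces and of the whole.
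\end{lemma}
\begin{proof}
Exchanging the axes if necessary, assume that half of the ordinates lie in an interval of length $X$. Use~\eqref{eq:norm}. Then $v\le X$, the slope $s$ is finite, and $\rho\asymp v$. If $X/v$ is finite, use the coordinates $(x/v,y/v)$ instead.

Take a box of measure at least $1-\theta$ and a grid of side $\delta$ on it. If $X/v$ is finite, cut along all grid lines. Otherwise cut along the vertical ones only. Omit cuts that would create null pieces, treating the vertical cuts first. There are $O(\delta^{-2})$ pieces. By Lemma~\ref{lem:01} and~\eqref{eq:decay}, $\mu_i^{1/c}\lesssim\rho_i/\rho$ and $\rho_i/\rho$ is finite.

Call a grid square $Q$ \emph{good} if $\mu(Q)\le\delta^{1+c/2}$ and every strip of width $\delta^{1+c/4}$ contains at most a tenth of its mass. For fixed $K$, the squares with $\mu(KQ)>\delta^{-c^2/8}\mu(Q)$ have total measure $o(1)$ as $\delta\to0$. So, by Lemma~\ref{lem:dim}, the good squares carry all but $o(1)$ of the mass of the box.

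Consider a piece with nine tenths of its mass in good squares, and a strip containing half of the piece. The strip has width at least $\delta^{1+c/4}$ in the new coordinates. If $X/v$ is finite, this gives
\[
\rho_i/\rho\gtrsim\mu_i\delta^{-c/4}.
\]
Otherwise let the strip have slope $\sigma$ and vertical width $u$ in the new coordinates. If $\sigma$ is infinite, its Euclidean width is an infinite multiple of $v$. If $\sigma$ is finite, its Euclidean width is $\asymp uv$, and it meets $O(u/\delta+|\sigma|+1)=O(u\delta^{-1-c/4})$ squares of the piece. So $\mu_i\lesssim u\delta^{c/4}$, and the same bound follows.

The other pieces have total measure $O(\theta)$ and contribute at most $O(\theta/c)\log(1/\delta)+O(1)$ to the sum. For small $\theta$, the sum therefore tends to $-\infty$ as $\delta\to0$.
\end{proof}

Normalize the system of Lemma~\ref{lem:start} and restrict it to a bounded box. We call points and caps its \emph{members}.

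\begin{lemma}\label{lem:frost}
In this system a.e.\ cap has diameter $O(n^{-1/3})$. There are internal sets $Y_\theta$ of members, increasing as $\theta\downarrow0$ and missing $O(\theta n)$ members, such that a disk of radius $r$ meets $O_\theta(nr^{1+c}+k_0)$ members of $Y_\theta$.
\end{lemma}
\begin{proof}
In a grid of side $n^{-1/3}$, a.e.\ point lies in a square with at least $k_0$ points. By Lemma~\ref{lem:start}, these squares contain a.e.\ cap.

By Lemma~\ref{lem:part} and overspill, there is a standard $\kappa>0$ with the following property. Every set with at least $k_0/\kappa$ points and at most $C_0+\kappa$ caps per point in its hull has a rectangular partition with $\mu_i\ge\kappa$, $\kappa\le\rho_i/\rho\le1/\kappa$ and sum at most $-1/2$. For a small standard $\gamma>0$, this gives $\sum_i\mu_i(\mu_i\rho/\rho_i)^\gamma\le1-\gamma/4$.

Partition recursively for as long as this applies, and follow a random point. The number of caps per point in its piece is a supermartingale. It starts at $C_0+o(1)$ and stays above $C_0-o(1)$, so it almost never exceeds $C_0+\kappa$.

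Let $\mu_j$ and $\rho_j$ now denote the fraction of all points in the $j$th piece and its width. The stopped process $(1-\gamma/4)^{-j}(\mu_j/\rho_j)^\gamma$ is also a supermartingale, and $\mu_j\ge\kappa^j$. So, with probability $1-\theta$, we have $\mu_j\lesssim_\theta\rho_j^{1+c}$ for all $j$, for a suitable $c>0$.

Let $Y_\theta$ consist of the members of the terminal pieces reached along paths with both properties. By Lemma~\ref{lem:start}, it misses $O(\theta n)$ members. Given a small disk of radius $r$, take each such piece that meets it, and go to its first ancestor that is terminal or is followed by a piece of width below $r$. This ancestor has $O_\theta(nr^{1+c}+k_0)$ members. The maximal such ancestors are disjoint rectangles with both sides at least $r$ that meet the disk, so there are $O(1)$ of them.
\end{proof}

\section{Thin Strips}\label{sec:strips}
\subsection{Sampling}
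For an internal $S\subset P$, put
\[
N_{S,w}(h,s)=\frac1{nw}\,|\{p\in S:h\le y_p-sx_p<h+w\}|.
\]
All integrals over $(h,s)$ are taken over a bounded range of slopes. Let $e(w,\eta)=\sum_I\|N_{I,w}\|_2^2$, where $I$ runs over a partition into vertical slabs of width $\eta$. By averaging, $e(w,\eta)\le4e(w',\eta)$ when $w\ge w'$.

Fix an infinite $L$. A system is \emph{spread} if a.e.\ point is finite and $\st e(L/n,\eta)\to0$ as $\eta\to0$, for every bounded range of slopes. The law of $x$ then has no atoms, by Cauchy--Schwarz. Two points at distance $r$ lie together in a set of strips of measure $O(w^2/\max(r,w))$. So the points of each $Y_\theta$ form a spread system for $L=k_0^2$.

The \emph{cell} at $(h,s)$ consists of the points and caps contained in the strip above, with coordinates $x$ and $(y-sx-h)/w$. The next lemma is a version of Kaufman's projection argument~\cite{Ka}.

\begin{lemma}\label{lem:sample}
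In a spread system, let $w\ge L^2/n$ be infinitesimal. Let $\Psi$ be an a.e.\ finite internal tuple of functions on $P$ that includes $x$. For a.e.\ $s$, the law of $y-sx$ has a density $R(h,s)$. For a.e.\ $(h,s)$ with $R>0$:
\begin{itemize}
\item the cell is a spread system with $(R+o(1))nw$ points;
\item in the cell, $(\Psi,y)$ has law $\pi_{h,s}\times\Leb[0,1]$, where $\pi_{h,s}$ is the conditional law of $\Psi$ given $y-sx=h$;
\item any given null set of points, caps or pairs is null in the cell.
\end{itemize}
The mean ratio of the cells, with weight $R\,dh$, is at most the ratio of the system.
\end{lemma}
\begin{proof}
Weight the slopes by a continuous compactly supported function $\chi\ge0$. For widths $w_1,w_2\le W$,
\[
\langle N_{S,w_1},N_{S,w_2}\rangle=\frac1{n^2}\sum_{p,q\in S}\int g(\Delta y-s\Delta x)\chi(s)\,ds,
\]
where $g$ is a probability density supported in $[-W,W]$. For $|\Delta x|\ge\eta$, the integral tends uniformly to $\chi(\Delta y/\Delta x)/|\Delta x|$ as $W\to0$. These terms therefore cancel in $\|N_{S,w}-N_{S,W}\|^2$. The other terms contribute $O(e(L/n,\eta))$.

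So the standard part of this norm tends to zero as the standard width $W$ tends to zero. Hence the projection of $S$ has a density $R_S$, and $N_{S,w}\approx R_S(\st h,\st s)$ almost everywhere. Apply this to substrips with rational relative endpoints, and to the sets on which $\Psi$ lies in a rational box. This gives the size and the law of the cell.

A pair with $|\Delta x|\ge\eta$ lies in a set of strips of measure at most $w^2/\eta$, and the other pairs are controlled by $e$. So null sets of pairs stay null. Null sets of members stay null, and the bound on the mean ratio holds, because parallel strips are disjoint. By Lemma~\ref{lem:hull}, the cell is a system.

Finally, the substrips that enter the definition of $e$ for a cell lie in strips of the original system of width $\asymp L/n$. Averaging over the cells shows that a.e.\ cell is spread.
\end{proof}

\subsection{Tame Systems}
We will need to replace approximate configurations by exact ones. This requires errors that are very small compared with $L$, or else some arithmetic structure.

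Let $m$ be an infinite integer. Put $m_0=m$, $m_{j+1}=2^{m_j}$ and $\Theta_j=\exp((\log L)^{m_j})$. A number is \emph{tiny} if its absolute value is below $1/\Theta_j$ for every standard $j$.

A system is \emph{additive} if there are an internal list $g_1,\dots,g_m$ of positive functions on the members and a tiny $\eps$ such that a.e.\ triple has indices $i,j,l$ with
\begin{equation}\label{eq:add}
|g_i(p)/g_l(b)-(1-t)|\le\eps,\qquad|g_j(q)/g_l(b)-t|\le\eps.
\end{equation}

\begin{definition}
A system is \emph{tame} if it is spread, $1/n$ is tiny, the horizontal widths of a.e.\ cap are below a common tiny bound, and either $m=L$ or the system is additive.
\end{definition}

Tameness passes to subsets of positive measure, taken with any set of caps that serves a.e.\ pair. It also passes to a.e.\ cell when $1/(nw)$ is tiny, and is preserved by standard affine maps that fix the vertical direction.

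The \emph{position} of a cap is its top point if it is upper, and its bottom point if it is lower. A supporting line of finite slope passes within $O(\text{width})$ of it.

\begin{lemma}\label{lem:tame}
For some infinite $L$ and $m$ there is a tame system.
\end{lemma}
\begin{proof}
\step{Step 0: a thin cell.} Start from Lemma~\ref{lem:frost}, and put $\tau=n^{-1/10}$. Cut the plane into vertical slabs of width $n^{-1/4}$. After shifting them and discarding a null set, no member is within $n^{-0.3}$ of a boundary. A \emph{class} consists of the points, the upper caps or the lower caps in one slab. Mark a generic interior point in every cap.

Take a typical cell of width $w_0=\exp(\sqrt{\log n})/n$, and let $k$ be its number of points. After discarding a null set, it has the following properties.
\begin{itemize}
\item[(i)] The cell is balanced, and its points have law $\pi\times\Leb$ with $\pi$ non-atomic. The sets $Y_\theta$ exhaust its members, and their points are spread for $L=k_0^2$.
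\item[(ii)] The width of each cap is at most $\tau$ times its height. Two members of $Y_\theta$ in one class have $|\Delta x|\le\tau|\Delta y|$, where caps are represented by their marked points.
\item[(iii)] Sum $k^{-2}/|z-z'|$ over the positions of members of $Y_\theta$ in different slabs with $|\Delta x|<\eta$. The standard part tends to zero with $\eta$.
\end{itemize}
Property (i) follows from Lemma~\ref{lem:sample} for the sets $Y_\theta$, together with Lemma~\ref{lem:start}.

Each inequality in (ii) fails for a set of slopes of measure $O(w_0/\tau)$. A member has $O(n^{3/4})$ classmates in $Y_\theta$ that can share a strip with it, so a union bound gives (ii).

For (iii), take two members in different slabs, at original distance $r$. They lie together in strips of measure $O(w_0^2/r)$, and on these strips $1/|z-z'|$ has mean $O(\log(1/r))$. Lemma~\ref{lem:frost} then bounds the mean of the sum by $O(\eta^{c/2})$.

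From now on we work in this cell.

\step{Step 1: blocks.} Fix $\theta$ and consider only members of $Y_\theta$. A \emph{window} of scale $w$ consists of the members of a class whose positions lie in a dyadic interval of length $w$. Shifting the dyadic grid and discarding a null set, assume that no position is within $\sqrt\tau$ of an endpoint of an interval of length at least $k^{-2}$.

Let $D_z(w)$ be the size of the window of $z$, divided by $kw$. For standard $\eps>0$, let $w_z(\eps)$ be the largest $w$ with $D_z(w)>\eps$. The window at that scale is the \emph{$\eps$-block} of $z$. The $\eps$-blocks partition the members and have infinitesimal scales. A block of scale $w$ has between $\eps kw$ and $2\eps kw$ members.

Call $z$ \emph{light} if $kw_z(\eps)$ is finite for every standard $\eps>0$. Suppose that, for some $\theta$, an internal set of points of positive measure is light. By (iii), this set is spread for every infinite $L$. Taking $L=m$ small enough makes it tame. So assume that a.e.\ point is not light.

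Order each class by ordinate, using the marked points for caps. For each nonzero integer $i$, put $g(z)=1/|y_{z+i}-y_z|$, where $z+i$ is $i$ places after $z$ and $y$ is the ordinate of the position. Put $g(z)=1$ where this is undefined. Letting $i$ and $\theta$ vary gives countably many functions.

We will show that a.e.\ triple satisfies~\eqref{eq:add} with three of these functions and error $\sqrt\tau$. This proves the lemma. Indeed, saturation extends the family to an internal list of length $m$. If $m$ is a small enough infinite integer and $L=k_0^2$, then $\sqrt\tau$ and $1/k$ are tiny, by Lemma~\ref{lem:start}.

Suppose instead that an internal set $\T$ of triples of positive measure fails this condition. We may assume that all its members lie in $Y_\theta$, and that the three abscissae of each triple are at least $1/K$ apart, for a standard $K$. We may also assume that $kw_z(\eps_0)$ is infinite for its points, for some standard $\eps_0$. Finally, either the same holds for all its caps, or all its caps are light.

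\step{Step 2: the three scales are compatible.} Spread the mass of each $\eps$-block uniformly over its interval. Let $N_\eps(h,s)$ be the density of the projection of the resulting measure, and let $N_\eps^*$ be its maximal function in $h$.

One slab contributes at most $6\eps$ to $N_\eps$. Property (iii) controls the interaction of different nearby slabs. So the computation in Lemma~\ref{lem:sample}, together with (i), writes $N_\eps$ as a bounded function plus one of squared norm $O(\eps)$. Hence, for a constant $T_0$ and any standard $M\ge1$,
\[
\|N_\eps^*1_{N_\eps^*>T_0}\|_2^2=O(\eps),\qquad\|N_M^*\|_2^2=O(M).
\]

Let $\Delta$ be a dyadic square of side $w$ in the $(h,s)$-plane. A member is \emph{near} $\Delta$ if it is within vertical distance $K'w$ of a line of $\Delta$, where $K'$ is a large constant. At every point of $\Delta$, the number of members near $\Delta$ with $w_z(\eps)\le w$ is $O(kwN_\eps^*)$. Call $\Delta$ \emph{crowded} if this number exceeds $T_1kw$, where the constant $T_1$ is so large that $N_\eps^*>T_0$ on $\Delta$. Crowded squares cover an area $O(\eps)$.

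Sum over the maximal crowded squares and apply Cauchy--Schwarz to $N_M^*N_\eps^*1_{N_\eps^*>T_0}$. This shows that all but $O(\sqrt{M\eps})k^2$ triples of $\T$ have the following property.
\begin{itemize}
\item[(a)] If $z,z'$ are two members of the triple, then no square that contains its line and has side at least $\max(w_z(M),w_{z'}(\eps))$ is crowded.
\end{itemize}
Among these triples, count those with $w_z(M)\ge w_{z'}(\eps)$. Fix the $M$-block $A$ of $z$, of scale $w$, and fix the third member. All possible $z'$ are near one uncrowded square, so there are $O(kw)=O(|A|/M)$ of them. The total is $O(k^2/M)$.

Choose $M$ large and then $\eps\le\eps_0$ small. A positive measure of triples of $\T$ then satisfy (a) and
\begin{itemize}
\item[(b)] $\max_zw_z(M)<\min_zw_z(\eps)$, where $z$ runs over the triple.
\end{itemize}
Windows with $D_z(w)<\delta$ and $w\le w_z(\eps)$ contain $O(\delta/\eps)k$ members in total. So, for small $\delta$, we may also assume
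\begin{itemize}
\item[(c)] $D_z(w)\ge\delta$ for every member $z$ of the triple and all $w\le w_z(\eps)$.
\end{itemize}
Keep only these triples. The constants below may depend on $M$, $\eps$ and $\delta$.

\step{Step 3: the caps are not light.} Suppose that they are. By (b), the points of $\T$ have $w_z(M)\le N_0/k$ for a standard $N_0$. Take a much smaller $\eps_1$, and then a dyadic $w$ such that $N=kw$ is finite but very large. In this step crowdedness refers to $\eps_1$, and implied constants do not depend on $\eps_1$ or $N$.

By (a) for $\eps_1$, most triples have their line in an uncrowded square of side $w$. Such a square has $O(N)$ caps of $\T$ near it. The bound on $\|N_M^*\|_2$ lets us also discard the squares with more than $O(N)$ points of $\T$ near them. By (c), the points near a remaining square lie in $O(1)$ windows. So $\Omega(w^{-2})$ squares each contain $\Omega(N^2)$ triples between two windows $A$ and $B$ of size $O(N)$.

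Multiply the ordinates by $k$, translate, and take standard parts. The windows become real sets with bounded multiplicities. Each cap becomes a line through the points of $A\times B$ assigned to it. Each grid point carries $O(1)$ triples, so there are $\Omega(N)$ distinct lines with $\Omega(N)$ grid points each. By Theorem~\ref{thm:elekes}, $a'N$ of them are parallel or concurrent, for a constant $a'>0$.

If the abscissae of these $a'N$ caps lie in an interval of length $\eta$, then the square contributes $\Omega(N^2)$ pairs of caps with $|\Delta x|\le\eta$. By lightness and (iii), all squares together contribute $O(\eps_1+o_\eta(1))k^2$ such pairs. So this happens for few squares.

Otherwise the caps lie within $o(1/k)$ of a common line, at distance $O(w/\eta)$ from the square. The square of side $\zeta w$ containing that line is crowded, for a small dyadic constant $\zeta$. This happens for $O(\eps_1(\zeta\eta)^{-2})w^{-2}$ squares. Choosing $\eta$ and then $\eps_1$ small gives a contradiction.

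\step{Step 4: a dense patch.} For a triple, put $w=\min_zw_z(\eps)$. By Step 3, $kw$ is infinite. The three windows $A,B,F$ of scale $w$ containing $p,q,b$ form the \emph{patch} of the triple. By (b) and (c), each has $\asymp kw$ members.

Fix $p$, and consider the $\eps$-blocks at horizontal distance at least $1/K$ from $p$. To a block of scale $w'$ attach the interval of slopes of the lines through $p$ that pass within $K''w'$ of it. Here the constant $K''$ is large in terms of $K$ and small compared with $K'$.

Let $J'$ be the sum of the indicators of these intervals over blocks of caps. Let $J$ be the same sum over blocks of points that share a triple with $p$. Then $\int J'=O(1)$. By (a), the intervals of blocks of equal or smaller scale that meet an interval counted in $J$ have total length at most a constant times its length. Hence $\int J^2=O(1)$.

Call a triple \emph{overloaded} if more than $T$ blocks of caps, each of some scale $w'\ge w$, come within $K''w'/2$ of its line. Then $J'>T$ at the slopes of all lines from $p$ to the interval of $B$. By (b), the number of overloaded triples at $p$ is
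\[
O\Bigl(k\int_{J'>T}J\Bigr)=O(k/\sqrt T).
\]
Discard them, for a large $T$.

A pair of points now lies in $A\times B$ for only $O(T)$ patches. Indeed, such a patch is determined up to $O(1)$ choices by its block of caps, and all these blocks are counted for a triple of the patch of smallest scale. So $\sum|A||B|=O(k^2)$, summed over all patches. Hence some patch contains $\Omega((kw)^2)$ triples of $\T$ and has a.e.\ pair of $A\times B$ assigned.

\step{Step 5: a corner.} Suppose that this patch has upper caps; the other case is symmetric. If $p\le p'$ and $q\le q'$ give distinct triples of the patch, then the segment $pq$ separates their caps. So $b<b'$, by (ii).

Discard the $O(kw)$ triples that are minimal in this order. Any cap of the class lying between two remaining caps is now trapped between two segments of the patch, so it belongs to $F$. The remaining caps therefore lie among $O(kw)$ consecutive members of their class.

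Cut $A\times B$ into tiles of $N\times N$ consecutive points, with $N$ standard. Caps increase along each diagonal of tiles. So some tile has all its pairs assigned and contains $\Omega(N^2)$ triples whose caps lie among $O(N)$ consecutive members. The constants do not depend on $N$.

Fix a large $r$. All but $O(N^2/r)$ triples $(p,q,b)$ of the tile have a companion $(p^+,q^-,b)$ with $p<p^+\le p+r$. The two segments cross over $b$, so $y_q-y_{q^-}\asymp y_{p^+}-y_p$. The cap lies above the segment $pq^-$, so its height is $O(y_{p+r}-y_p)$. Keep only these triples, and only those with $p$ in the most popular residue class modulo $r$.

For large $N$, the triangle removal lemma gives triples $(p,q,b)$, $(p',q,b')$ and $(p,q',b')$ with $b\ne b'$. Both caps have height $O(|y_{p'}-y_p|)$: the lower one by the last paragraph, and the upper one because it lies between $pq$ and $p'q$. The segments $p'q$ and $pq'$ cross over $b'$. Together with (ii), this gives
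\[
|y_{b'}-y_b|=(1+O(\tau))(1-t)|y_{p'}-y_p|=(1+O(\tau))\,t\,|y_{q'}-y_q|.
\]
The members $p',q',b'$ are finitely many places from $p,q,b$. So $(p,q,b)$ satisfies~\eqref{eq:add}, contrary to the choice of $\T$.
\end{proof}

\section{Rigidity}\label{sec:rigid}
Fix $L$ and $m$ as in Lemma~\ref{lem:tame}. Let $C_*$ be the infimum of the ratios of tame systems. Call a tame system \emph{optimal} if its ratio is $C_*$. By Lemma~\ref{lem:sample}, a.e.\ cell of an optimal system is optimal when $1/(nw)$ is tiny.

\begin{lemma}
An optimal system exists.
\end{lemma}
\begin{proof}
Take tame systems with ratios tending to $C_*$. Passing to cells and bounded slabs, we may assume that the $j$th has law $\pi_j\times\Leb[0,1]$ with $\pi_j$ compactly supported. Rescale $x$ so that $[0,1]$ is a shortest interval of $\pi_j$-measure $1/2$.

The proof of Lemma~\ref{lem:sample} gives $\st e(L/n,\eta)\lesssim\max_I\pi_j(I)$, with a constant depending only on the range of slopes. Each system also has $\nu(K)\ge C_*\mu(K)$ for all $K$, by the definition of $C_*$.

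Saturation gives a balanced system of ratio $C_*$ that inherits the normalization, the bound on $e$, and the conditions of tameness other than being spread. By Lemma~\ref{lem:01}, $x$ is a.e.\ finite and its law has no atoms. So the system is spread.
\end{proof}

\subsection{Solutions}
In a tame system, $t$ and $1-t$ are appreciable for a.e.\ pair, by~\eqref{eq:marg}. An internal function $\phi$ on the members, finite at a.e.\ point, is a \emph{solution} if
\[
\phi(b)\approx(1-t)\phi(p)+t\phi(q)
\]
for a.e.\ pair. It is \emph{sharp} if the error is below a fixed tiny number for a.e.\ pair. The coordinates $x$ and $y$ of the positions are sharp solutions.

\begin{lemma}\label{lem:sol}
Let $\Psi$ be a $d$-tuple of solutions in an optimal system, with law $\pi$ on the points.
\begin{itemize}
\item[(i)] The law of $\Psi$ on the caps is $C_*\pi$.
\item[(ii)] Every hyperplane has $\pi$-measure $0$ or $1$.
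\item[(iii)] If all hyperplanes are null, then the support of $\pi$ is Zariski dense in $\R^d$, and $d\le16C_*+3$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The points with $\Psi$ in a box, together with the caps with $\Psi$ in a slightly larger box, form a tame system when the box has positive measure. So the law on the caps dominates $C_*\pi$. The total masses agree.

(ii) We may assume that $d=1$. Suppose that $\pi$ has an atom at $0$ and positive mass on $(0,\infty)$. Let $a$ be the infimum of the support of the latter part, and put $T=(0,a+\eta]$. Pairs with values in $\{0\}\times T$ have their caps in $T$. So~\eqref{eq:marg} gives $\pi\{0\}\pi(T)\le2C_*\pi(T)^2$. Letting $\eta\to0$ shows that $a$ is a positive atom. But pairs with values $(0,a)$ have their caps in the open interval between $0$ and $a$, which is null.

(iii) Let $W$ be the Zariski closure of the support. Let $E_j$ be the set of pairs of distinct points of $W$ whose open segment meets $W$ in exactly $j$ points. If $(\Psi(p),\Psi(q))\in E_j$, then almost surely $(\Psi(p),\Psi(b))\in E_i$ for some $i<j$. By~\eqref{eq:marg}, (i) and induction, every $E_j$ is null. So $W$ contains the line through a.e.\ pair, and hence through every pair of its points. Thus $W$ is an affine subspace, and $W=\R^d$.

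For the bound on $d$ we use Forster's normalization~\cite{Fo}. Put $\tilde\Psi=(1,\Psi)$. Since hyperplanes are null, $\mathbb E\log(|A\tilde\Psi|/|\tilde\Psi|)$ is a proper function of $A\in SL_{d+1}(\R)$. At its minimum, the unit vectors $v=A\tilde\Psi/|A\tilde\Psi|$ satisfy $\mathbb E\,vv^{\mathsf T}=I/(d+1)$.

The three unit vectors of a triple are dependent, so two of them have squared inner product at least $1/4$. Taking expectations and using~\eqref{eq:marg} gives $1/4\le(1+4C_*)/(d+1)$.
\end{proof}

\begin{lemma}\label{lem:exact}
Consider a tame system with at most $2\Theta_j$ points, where $j$ is infinite. Let $\Phi$ be a finite tuple of solutions that includes $x$. Suppose that their errors, and the error in~\eqref{eq:add} if $m\ne L$, are at most $\eps=1/\Theta_{j+10}$ for a.e.\ pair. Then there are internal $\Phi^0$ and $t^0$, within a tiny distance of $\Phi$ and $t$, such that
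\[
\Phi^0(b)=(1-t^0)\Phi^0(p)+t^0\Phi^0(q)
\]
holds exactly for a.e.\ pair.
\end{lemma}
\begin{proof}
Discard the null set of triples where an error is too large, $|\Phi|>m$ at a member, or $t\notin[1/m,1-1/m]$. If $m=L$, apply Theorem~\ref{thm:loj} with all values of $\Phi$ and $t$ as variables.

Otherwise make $m$ copies of each member $z$, and give the $i$th copy the vector $V=g_i(z)(1,\Phi(z))$. By~\eqref{eq:add}, each triple gives a triple of copies for which $V_p+V_q-V_b$ has norm $O(m\eps)g_l(b)$.

Repeatedly delete copies that lie in fewer than $n/m^2$ triples. This loses a null set of triples. Each connected component now has diameter $O(m^3)$, so the weights $g$ vary within it by a factor $m^{O(m^3)}$. Rescale them to have maximum $1$ in each component.

\step{The equations $V_p+V_q=V_b$ have few solutions.} Their Gram matrix has order $O(mn)$, diagonal entries at least $n/m^2$, and other entries of absolute value at most $2$. Scaled to have unit diagonal, it is $I+E$ with $\|E\|_F^2=O(m^6)$. So its kernel has dimension $O(m^6)$. This is the rank bound of~\cite{BDWY}.

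\step{They are well conditioned.} In the spirit of~\cite{AR}, choose random copies as \emph{seeds}, and join two copies if they form a triple with a seed. A component of this graph with fewer than $n/(8m^2)$ copies is joined to another by the next seed with probability $\Omega(m^{-3})$. So $O(m^3\log n)$ seeds leave only $O(m^3)$ components. Add one seed in each.

Every $V$ is now an integer combination of the seed vectors with coefficients $O(mn)$, up to an error $O(m^2n\eps)$. Substitute these combinations into the equations and apply Cramer's rule. With $H=\exp(m^{O(1)}\log^2n)$, we find an integer basis of the kernel with entries at most $H$. Moreover, $V$ is within $H\eps$ of a combination of this basis whose vector coefficients have norm at most $H$.

It remains to make the copies of each member exactly proportional. These are quadratic conditions on the $O(m^6)$ coordinates of the coefficients. They have integer coefficients at most $H^{O(1)}$, and they hold up to $H^{O(1)}\eps$. Theorem~\ref{thm:loj} gives an exact solution $V^0$ at distance $H^{O(1)}\eps^{1/A}$, where $A=2^{m^{O(1)}}$. This distance is tiny.

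Divide each $V^0$ by its first coordinate to obtain $\Phi^0$, and read off $t^0$ from the first coordinates. Members with no remaining copy keep their values.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:faces}}
A \emph{frame} in an optimal system is a bounded tuple $\Psi=(x,\psi_2,\dots,\psi_d)$ of sharp solutions such that $(\Psi,y)$ has law $\pi\times\Leb[0,1]$ and $\pi$ gives no mass to hyperplanes. By Lemma~\ref{lem:sol}(i), restricting an optimal system to a box in the values of solutions keeps it optimal. So a cell restricted to a bounded slab has a frame with $d=1$. By Lemma~\ref{lem:sol}(iii), we can choose a system and a frame with $d$ as large as possible.

Scale so that $0\le x\le1$, and put
\[
\Omega=\{(h,s):0<h<1,\ 0<h+s<1\}.
\]
In a.e.\ cell over $\Omega$, the tuple $\Psi$ is again a frame with law $\pi$.

\step{Step 1: the closest exact configuration.} Pass to a cell over $\Omega$ with about $\Theta_j$ points, where $j$ is a small enough infinite integer. Lemma~\ref{lem:exact} applies there to $\Phi=(\Psi,y)$. Write $z_0=(x^0,y^0)$. For a parameter $\xi=(A,\lambda)$, consisting of an affine map $A$ into the plane and a linear form $\lambda$, put
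\[
z_\xi=\frac{z_0+A\Phi^0}{1+\lambda\Phi^0}.
\]
For tiny $\xi$ and a.e.\ pair, $z_\xi(b)=(1-t_\xi)z_\xi(p)+t_\xi z_\xi(q)$ exactly, and $t_\xi-t$ is tiny.

Let $D(\xi)$ be the median of $|p-z_\xi(p)|$ over $P$. Then $D(0)$ is tiny. Choose $\xi$ to minimize $D(\xi)$ subject to $|\xi|+4\sqrt{D(\xi)}\le4\sqrt{D(0)}$. Write $D=D(\xi)$ and $U(p)=p-z_\xi(p)$.

Suppose that $D=0$. Then a positive measure of pairs have $z_\xi(b)$ exactly on the line $pq$. Some cap would have three concurrent sides, which is impossible. So $D>0$. By the choice of $\xi$,
\begin{equation}\label{eq:min}
\text{no change of $\xi$ of size at most $\sqrt D$ halves $D$.}
\end{equation}

\step{Step 2: convexity.} Put $U_s=U_y-sU_x$. For an upper cap, let
\[f_b(s)=\max_{z\in b}(y-sx)(z)-(y-sx)(z_\xi(b)).
\]
For a lower cap, use the minimum. Then $f_b$ is convex or concave. For a.e.\ pair, with $s'$ the slope of $pq$, we have the exact identity
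\begin{equation}\label{eq:flex}
f_b(s')=(1-t_\xi)U_{s'}(p)+t_\xi U_{s'}(q).
\end{equation}

Take cells over $\Omega$ of width $w=n^{-1/2}$, and fix $v>0$. The set where $|f_b/v|\le w^{-1/8}$ consists of at most two intervals, on which $f_b/v$ has variation $O(w^{-1/8})$. So, outside a set of slopes $s$ of measure $O(w^{1/4})$, the function $f_b/v$ is either infinite throughout $[s-\sqrt w,s+\sqrt w]$ or oscillates there by at most $w^{1/8}$.

In the cell at $(h,s)$, a.e.\ pair has its original slope in this interval. So, in a.e.\ cell, $U_s/v$ on the points and $f_b(s)/v$ on the caps form a sharp solution whenever $U/v$ is finite at a.e.\ point of the cell. Also, $|U_s(p)|\asymp|U(p)|$ for a.e.\ point of a.e.\ cell.

\step{Step 3: $u=U/D$ is finite a.e.} Let $v$ range over the countably many positive rational quantiles of $|U|$ on $P$. Call the sets of finite multiples of $v$, and of infinitesimal multiples of $v$, \emph{cuts}. The cuts form a chain. In a typical cell, write $\mu(E)$ for the measure of the points with $|U|\in E$. Let $E_0$ be the set of finite multiples of $D$, and suppose that $0<\mu(E_0)<1$.

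Let $E_0\subset E\subset E'$ be cuts with $\mu(E)<\mu(E')$. By~\eqref{eq:flex} and Step 2, a.e.\ pair with $|U(p)|\in E$ and $|U(q)|\in E'\setminus E$ has $f_b(s)\in E'\setminus E$. By~\eqref{eq:marg}, these caps have measure at least $\mu(E_0)/2$. So $\mu(E)$ takes only finitely many values on cuts containing $E_0$. Let $E_1$ attain the largest value below $1$.

For a.e.\ pair outside $E_1$, some quantile $v$ lies between $|U(p)|$ and $|U(q)|$, and no cut separates these two numbers. Hence there is a single $v$ such that $|U|/v$ is appreciable a.e.\ outside $E_1$. Then $U_s/v$ is a solution whose law has an atom of mass $\mu(E_1)\in(0,1)$ at zero. This contradicts Lemma~\ref{lem:sol}(ii).

Thus $\mu(E_0)\in\{0,1\}$ in a.e.\ cell. Apply Lemma~\ref{lem:sample} with $\arctan|u|$ added to $\Psi$. The value of $\mu(E_0)$ is then a measurable function of $(h,s)\in\Omega$, and for $\pi$-a.e.\ $x$ it depends only on $h+sx$. Two values of $x$ show that it is constant. Since $|u|\le1$ on half of $P$, the constant is $1$.

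\step{Step 4: $u$ is a trivial deformation.} In a.e.\ cell over $\Omega$, the tuple $(\Psi,u_y-su_x)$ consists of sharp solutions and is independent of the new ordinate. By the maximality of $d$ and Lemma~\ref{lem:sol}(ii), its law lies in a hyperplane. Pass to standard parts and put $\psi_0=1$, $\psi_1=x$. We obtain measurable functions $a_i$ on $\Omega$ such that, for a.e.\ $s$, almost surely
\begin{equation}\label{eq:line}
u_y-su_x=\sum_{i=0}^da_i(y-sx,s)\,\psi_i\qquad\text{whenever }(y-sx,s)\in\Omega.
\end{equation}
So, for $\pi$-a.e.\ $\Psi$, the function $G_\Psi=\sum_ia_i\psi_i$ on $\Omega$ has the form $f(h+sx)+sg(h+sx)$. It is annihilated by second differences in the direction $(-x,1)$.

Choose $d+2$ such values of $\Psi$, in general position and with distinct $x$. Their functions $G_\Psi$ satisfy a linear relation with nonzero coefficients. Apply the second differences that annihilate all but one of them. For the remaining one, this shows that $g$, and then $f$, has vanishing mixed differences of some fixed order. A measurable function with this property is a.e.\ a polynomial, by Fr\'echet's theorem. So all the $a_i$ are polynomials.

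We now have $\sum_i\psi_i(\partial_s-x\partial_h)^2a_i=0$ for $\pi$-a.e.\ $\Psi$. By Lemma~\ref{lem:sol}(iii), this holds identically in $\Psi$. For $i\ge2$ it says that $a_i$ is affine. For $i=0,1$ it gives
\[
\partial_s^2a_0=0,\quad\partial_s^2a_1=2\partial_s\partial_ha_0,\quad\partial_h^2a_0=2\partial_s\partial_ha_1,\quad\partial_h^2a_1=0.
\]
All third derivatives therefore vanish. Up to affine terms, $a_0=h(\alpha h+\beta s)$ and $a_1=s(\alpha h+\beta s)$ for constants $\alpha,\beta$.

In~\eqref{eq:line}, these quadratic terms contribute $\alpha y(x,y)-(\beta y,0)$ to $u$. An affine term $\alpha_i+\beta_ih+\gamma_is$ in $a_i$ contributes $\beta_i\psi_i(x,y)+\psi_i(-\gamma_i,\alpha_i)$. Altogether,
\[
u\approx A\Phi+(\lambda\Phi)(x,y)\qquad\text{a.e.,}
\]
for a standard affine map $A$ and a standard linear form $\lambda$.

Changing $\xi$ by $D\cdot(A,-\lambda)$ makes $|U|/D$ infinitesimal at a.e.\ point. This contradicts~\eqref{eq:min}, and Theorem~\ref{thm:faces} follows. \qed

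\section{Conclusion}\label{sec:end}
We have shown that $\obs(n)$ is superlinear, so it lies between $\omega(n)$ and $O(n\log n)$. The proof uses compactness at several points, and it would be interesting to find an explicit lower bound. Is the construction of Balko, Cibulka and Valtr optimal, so that $\obs(n)=\Theta(n\log n)$? Our graphs have few non-edges. Does the uniformly random graph also have superlinear obstacle number? Finally, $O(n\log\chi)$ obstacles suffice for graphs of chromatic number $\chi$~\cite{BCV}. For graphs with bounded $\chi$ and many vertices, must the number of obstacles per vertex grow with $\chi$?

\end{document}
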